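\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\re}{Re}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The nonsingular sextic truncated moment problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

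\begin{abstract}
We solve the bivariate truncated moment problem (TMP) of degree $6$ for a positive definite moment matrix $M_3$. This is the first even degree in which positive definiteness does not guarantee a representing measure, and the case of a singular $M_3$ is already known. First we show that the pure TMP on an arbitrary plane cubic, in every degree $2k\geq 6$, is decided by comparing one explicit number with the roots of the Weierstrass polynomial of the cubic. Then we attach to $M_3\succ0$ an explicit ternary form $\Delta$ of degree $18$. A representing measure on the projective plane exists if and only if $\Delta$ is not negative definite or two explicit numerical inequalities hold. The points where $\Delta\geq0$ are exactly the atoms of the $10$--atomic measures. We also determine when the atoms can be kept in $\RR^2$. The reduction of the sextic problem to a cubic curve is topological.
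\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Let $\beta=(\beta_{i,j})_{i,j\in\ZZ_+,\,i+j\leq 2k}$ be a real bivariate sequence of degree $2k$ and let $K\subseteq\RR^2$ be closed. The \textbf{truncated moment problem} on $K$ is to decide whether
$$\beta_{i,j}=\int_K x^iy^j\,d\mu\qquad (i+j\leq 2k)$$
for some positive Borel measure $\mu$, which is then called a $K$--\textbf{representing measure}. The \textbf{moment matrix} $M_k$ has rows and columns indexed by the monomials of degree at most $k$, and its entry in row $x^iy^j$ and column $x^{i'}y^{j'}$ is $\beta_{i+i',j+j'}$. If $\mu$ exists, then $M_k$ is positive semidefinite, $\mu$ has at least $\Rank M_k$ atoms, and every column relation of $M_k$ defines a curve that supports $\mu$.

The search for explicit, numerically testable criteria has proceeded by the degree of this curve. Curto and Fialkow treated the conics \cite{CF02,CF04,CF05,Fia15}. Among cubics, Fialkow solved $y=x^3$ \cite{Fia11}. Zalar solved the union of three parallel lines \cite{Zal22}, extending Yoo's sextic results \cite{Yoo17a}, by splitting off the part of the measure carried by one line. Further sextic cases are in \cite{CY15,Yoo17b}. Smooth cubics were studied in \cite{BBS,BZ}, and Kummer and Zalar solved the TMP on all plane cubics \cite{KZ}. Since a singular $M_3$ has a column relation of degree at most $3$, these works settle the singular sextic problem.

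When $M_k$ is positive definite there is no curve to start from. For $k\leq2$ a measure always exists \cite{FN10,CY16}. For $k=3$ this fails, because by Hilbert's theorem some nonnegative sextics are not sums of squares. Moreover, the cone of nonnegative ternary sextics is not a linear image of a spectrahedron \cite{Sch18}, and so neither is its dual. Hence no linear matrix inequality in $\beta$ and finitely many auxiliary parameters can solve the sextic TMP. As far as we know, no explicit criterion for $M_3\succ0$ has been available. The purpose of this article is to give one.

Our first result (Theorem \ref{cubic}) concerns the pure TMP of degree $2k\geq6$ on a cubic $C$, that is, the case in which all column relations come from $C$. We define a number $\xi$ by a closed formula in the moments and compare it with the roots of the Weierstrass polynomial $P_C(t)=4t^3-g_2t-g_3$. If atoms at infinity are allowed, a measure exists if and only if $P_C$ has a real root that is at most $\xi$. A $(\Rank M_k)$--atomic measure exists if and only if $P_C(\xi)\geq0$. The criterion needs no normal form and is the same for smooth, singular and reducible cubics.

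Our main result (Theorem \ref{main}) solves the nonsingular sextic TMP. For each point $p$ of the projective plane, we subtract from $\beta$ the multiple of the point mass at $p$ that makes $M_3$ singular. What remains is a pure sequence on a cubic $C_p$. Its number $\xi(p)$ is a sextic form in $p$, so $\Delta(p)=P_{C_p}(\xi(p))$ is a form of degree $18$. We prove that $\beta$ has a representing measure on the projective plane if and only if
$$\Delta(p)\geq0\ \text{ for some }p,\qquad\text{or}\qquad
g_2^3\geq27g_3^2\ \text{ and }\ \xi>-\sqrt{g_2/12}\ \text{ at the origin}.$$
The minimal number of atoms is $10$ if the first condition holds and $11$ if only the second does. The same criterion decides the problem on $\RR^2$, apart from one exceptional configuration that we describe exactly.

The difficulty is that subtracting a point mass may destroy the existence of a measure. We show that if $\beta$ has a measure but no $10$--atomic one, then this happens at \emph{no} point $p$. Otherwise the ten real zeros of suitable nonnegative sextics would produce a nowhere vanishing section of a tensor power of the tangent bundle of the sphere.

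\subsection{Reader's guide}
Section \ref{S2} collects the tools. Section \ref{S3} solves the pure TMP on a cubic (Theorem \ref{cubic}) and works out an example. Section \ref{S4} solves the nonsingular sextic TMP (Theorem \ref{main}); the topological argument is Proposition \ref{key}.

\section{Preliminaries}\label{S2}

\subsection{Homogenization}\label{homog}
Let $\cH_m$ be the space of real forms of degree $m$ in $x,y,z$, and let $\PP$ be the real projective plane. We identify $(x,y)\in\RR^2$ with $(x,y,1)$, and $\beta$ with the functional $L$ on $\cH_{2k}$ given by $L(x^iy^jz^{2k-i-j})=\beta_{i,j}$. Then $M_k$ is the matrix of the bilinear form $(f,h)\mapsto L(fh)$ on $\cH_k$.

We say that $L$ has an \textbf{$r$--atomic measure on $\PP$} if $L=\sum_{j=1}^r\rho_j\ev_{p_j}$, where $\rho_j>0$ and the $p_j\in\RR^3\setminus\{0\}$ represent distinct points of $\PP$. Let $\cQ_{2k}$ be the cone of all such functionals. We use the following standard facts \cite{Rez92,Sch17}.
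\begin{itemize}
\item $\beta$ has an $\RR^2$--representing measure if and only if $L$ has a measure on $\PP$ with no atom on the line $z=0$. These functionals form a dense convex subcone of $\cQ_{2k}$, which therefore contains the interior of $\cQ_{2k}$.
\item For closed $Y\subseteq\PP$, the functional $L$ has a measure on $Y$ if and only if $L(f)\geq0$ for every $f\in\cH_{2k}$ that is nonnegative on $Y$.
\item The cone $\cQ_{2k}$ is closed. So is the set of functionals having a measure with at most $r$ atoms, since a convergent sequence of such functionals has a subsequence whose measures converge.
\end{itemize}

\subsection{Nonnegative ternary sextics}

\begin{theorem}[\cite{CLR80}]\label{CLR}
A nonnegative ternary sextic with more than ten zeros in $\PP$ is a sum of squares of cubics.
\end{theorem}

\begin{lemma}\label{boundary}
Let $L$ lie on the boundary of $\cQ_6$ and let $M_3\succ0$. Then $L$ has exactly one measure on $\PP$. It is $10$--atomic, and its atoms are the zeros of a nonnegative sextic that is not a sum of squares.
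\end{lemma}

\begin{proof}
There is a nonnegative sextic $q\neq0$ with $L(q)=0$, and every measure for $L$ is supported on the zeros of $q$. As $M_3\succ0$, the form $q$ is not a sum of squares, so it has at most ten zeros. As $\Rank M_3=10$, all ten are atoms, and they impose independent conditions on cubics. They then impose independent conditions on sextics, which determines the densities.
\end{proof}

\subsection{Real plane cubics}
For $0\neq C\in\cH_3$ let $\nabla^2C$ be the Hessian matrix, $A_C=\adj\nabla^2C$ its adjugate and $H_C=\det\nabla^2C$. We also write $C$ for the curve $C=0$. Every smooth real cubic is $\SL_3(\RR)$--equivalent to one of the form
\begin{equation}\label{weier}
C=\tfrac12\left(y^2z-4x^3+g_2xz^2+g_3z^3\right).
\end{equation}
Up to constant factors, $g_2$ and $g_3$ are Aronhold's invariants. They extend to $\SL_3$--invariant polynomials $g_2(C)$, $g_3(C)$ of degrees $4$ and $6$ on all of $\cH_3$ \cite[Chapter 3]{Dol12}. They can be computed from the identities
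\begin{equation}\label{inv}
\tr(A_C\nabla^2H_C)=144g_2C,\qquad \tr(A_{H_C}\nabla^2C)=-144g_2H_C-10368g_3C,
\end{equation}
which it suffices to check for \eqref{weier}. Put
$$P_C(t)=4t^3-g_2(C)t-g_3(C).$$
This polynomial has a multiple root if and only if $C$ is singular. For smooth $C$ it has three real roots if and only if $C(\RR)$ has two components, a pseudoline and an oval. As an example, \eqref{inv} gives
\begin{equation}\label{Pex}
P_C(t)=4(t+\tfrac13)^2(t-\tfrac23)\qquad\text{for}\quad C=z^3-z(x^2+y^2).
\end{equation}

Call $C$ \textbf{totally real} if it is not divisible by a nonzero semidefinite quadratic form. Such a $C$ is irreducible, or a line together with a smooth conic that has real points, or three distinct real lines. Its smooth real points are Zariski dense in it.

\begin{lemma}\label{types}
Let $C$ be a totally real cubic.
\begin{enumerate}
\item If $e$ is a real root of $P_C$, then there are smooth real cubics $C_\nu\to C$ and real roots $e_\nu$ of $P_{C_\nu}$ with $e_\nu\to e$.
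\item If $P_C$ has real roots $e_1\leq e_2<e_3$, then $C$ is of one of the following types:
\begin{enumerate}
\item[(I)] smooth with two real components;
\item[(II)] irreducible with an isolated real node;
\item[(III)] a line and a smooth conic with no common real point.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $C$ has a real singular point. In suitable coordinates $C=zQ(x,y)+R(x,y)$. Substituting $(sx,sy,s^{-2}z)$ and letting $s\to0$ shows that $C$ has the same invariants as $zQ$. If $Q$ is degenerate, another diagonal substitution gives $P_C=4t^3$. If $Q$ is definite, \eqref{Pex} shows that the roots satisfy $e_1=e_2<e_3$. Replacing $y$ by $iy$ changes the sign of $g_3$ and keeps $g_2$, so $e_1<e_2=e_3$ if $Q$ is indefinite. A totally real cubic with an isolated real point is of type (II), and a singular one without real singular points is of type (III). This proves (2).

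In (1), a root of odd multiplicity persists under every small perturbation. If $e$ has multiplicity two, then by the above $C$ is a nodal cubic, a line and a conic meeting transversally, or a triangle. Each of these has smoothings with an oval, which arises from the isolated point, the loop, the conic, a segment of the conic, or the triangle. For these smoothings all three roots are real.
\end{proof}

\subsection{Weierstrass functions}\label{wf}
Let \eqref{weier} be smooth. Let $\Lambda$, $\wp$, $\sigma$ be the associated lattice and Weierstrass functions, so that $\sigma(u+\lambda)=\pm e^{\eta(\lambda)(u+\lambda/2)}\sigma(u)$ for $\lambda\in\Lambda$. The curve is parametrized by the entire map
$$v(u)=\sigma(u)^3\big(\wp(u),\wp'(u),1\big),$$
and its real points are the $u$ with $\bar u-u\in\Lambda$.

Let $\Theta_m$ be the $m$--dimensional space of entire functions that transform under $\Lambda$ like $\sigma^m$. A nonzero element of $\Theta_m$ has $m$ zeros modulo $\Lambda$, and their sum lies in $\Lambda$. Conversely, $\prod_{j=1}^m\sigma(u-a_j)\in\Theta_m$ if $\sum a_j=0$. Composition with $v$ identifies the complex forms of degree $k$ modulo $C$ with $\Theta_{3k}$. Conjugation of coefficients becomes $f^*(u)=\overline{f(\bar u)}$.

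We need two classical identities \cite[Chapter XX]{WW}. The first is
\begin{equation}\label{add}
\sigma(s+r)\sigma(s-r)=\sigma(s)^2\sigma(r)^2\big(\wp(r)-\wp(s)\big).
\end{equation}
The second is due to Frobenius and Stickelberger: for a basis $f_1,\ldots,f_n$ of $\Theta_n$ there is $c\neq0$ with
\begin{equation}\label{FS}
\det\big(f_i(u_j)\big)_{i,j}=c\,\sigma(u_1+\cdots+u_n)\prod_{i<j}\sigma(u_i-u_j).
\end{equation}
Finally, on $i\RR\setminus\Lambda$ we have $\sigma^2<0$, and there $\wp$ takes exactly the values in $(-\infty,e_1]$, where $e_1$ is the smallest real root of $P_C$.

\section{The TMP on a cubic curve in the pure case}\label{S3}

Let $k\geq3$, $n=3k$ and $0\neq C\in\cH_3$. A functional $L$ on $\cH_{2k}$ is \textbf{$C$--pure} if $M_k\succeq0$ and $\ker M_k=C\cH_{k-3}$. In that case $\Rank M_k=n$, the functional $L$ vanishes on $C\cH_{2k-3}$, and every measure for $L$ is supported on $C(\RR)$.

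The cubic $C$ is then totally real. Indeed, if $C=\ell\sum_i\ell_i^2$ with nonzero linear forms, then $\sum_iL((\ell\ell_ih)^2)=L(C\ell h^2)=0$ for all $h\in\cH_{k-2}$. Hence $\ell\ell_1\cH_{k-2}\subseteq C\cH_{k-3}$, which is impossible.

For $f,h\in\cH_k$ define two forms of degree $2k$:
$$J(C,f,h)=\det(\nabla C,\nabla f,\nabla h),\qquad
B_C(f)=(\nabla f)^TA_C\nabla f-f\cdot\tr(A_C\nabla^2f).$$
Choose $f_1,\ldots,f_n\in\cH_k$ with $L(f_if_j)=\delta_{ij}$ and set
\begin{equation}\label{xi}
\xi=\xi(C,L)=-\frac1{9k^2}\Big[\frac14\sum_{i}L\big(B_C(f_i)\big)+\frac1{k^2}\sum_{i<j}L\big(J(C,f_i,f_j)\big)^2\Big].
\end{equation}
We will see that $\xi$ does not depend on the choice of the $f_i$. It is invariant under $\SL_3(\RR)$.

\begin{theorem}\label{cubic}
Let $k\geq3$ and let $L$ be a $C$--pure functional on $\cH_{2k}$. Then:
\begin{enumerate}
\item $L$ has a measure on $\PP$ if and only if $P_C$ has a real root $e\leq\xi$. In that case there is a measure with at most $\Rank M_k+1$ atoms.
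\item $L$ has a $(\Rank M_k)$--atomic measure on $\PP$ if and only if $P_C(\xi)\geq0$.
\end{enumerate}
\end{theorem}

When both invariants of $C$ vanish, the criterion becomes a sign condition.

\begin{corollary}\label{lines}
Let $C$ be a union of three parallel or concurrent real lines, a cuspidal cubic, or a conic with one of its tangents. A $C$--pure functional has a measure on $\PP$ if and only if $\xi\geq0$, and it then has a $(\Rank M_k)$--atomic one.
\end{corollary}

\begin{remark}
\begin{enumerate}
\item For three parallel lines, \cite{Zal22} solves the pure affine problem by the positive semidefiniteness of a second matrix. Corollary \ref{lines} shows that, if atoms at infinity are allowed, a single scalar inequality suffices.
\item Solvability on cubics is characterized in \cite{KZ} by moment and localizing matrices adapted to the type of the cubic. For smooth cubics, the role of the $2$--torsion points and the bound $\Rank M_k+1$ are in \cite{BBS}. The new content of Theorem \ref{cubic} is the formula \eqref{xi}, which is coordinate free and continuous in $C$. We need this in Section \ref{S4}, where $C$ moves in a family that contains singular members.
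\end{enumerate}
\end{remark}

We begin with smooth $C$, taken in the form \eqref{weier}. We regard forms as functions of $u$ as in Subsection \ref{wf}, and $L$ as a functional on $\Theta_{2n}$. If $f,h\in\Theta_n$ and $t\in\CC$, then $u\mapsto f(u+t)h(u-t)$ lies in $\Theta_{2n}$. So, for a real basis $f_1,\ldots,f_n$ of $\Theta_n$, we can define the matrix
$$N(t)=\Big(L\big(f_i(u+t)f_j(u-t)\big)\Big)_{i,j=1}^n .$$

\begin{lemma}\label{det}
Let $C$ be smooth, let $L$ be $C$--pure and put $a=\det N(0)$. Then
\begin{equation}\label{detN}
\det N(t)=a\,\sigma(nt)^2\big(\wp(nt)-\xi\big).
\end{equation}
If $L=\sum_jw_j\ev_{v(u_j)}$ with fixed $u_j$, then $a$ and $a\xi$ are affine functions of each single weight $w_j$. If this sum has exactly $n$ terms, then $\xi=\wp(u_1+\cdots+u_n)$.
\end{lemma}

\begin{proof}
Every functional on $\Theta_{2n}$ can be written as $\sum_jw_j\ev_{v(u_j)}$ with complex $w_j$. The Cauchy--Binet formula and \eqref{FS} give
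$$\det N(t)=c^2\sum_{|S|=n}\ \prod_{j\in S}w_j\prod_{\substack{i,j\in S\\ i<j}}\sigma(u_i-u_j)^2\cdot\sigma(u_S+nt)\,\sigma(u_S-nt),$$
where $u_S=\sum_{j\in S}u_j$. By \eqref{add}, all assertions of the lemma hold with some number $\xi_0$ in place of $\xi$. This number does not depend on the basis, and it remains to show that $\xi_0=\xi$.

At a point $(x,y,1)$ we have
$$A_C=\begin{pmatrix}g_2x+3g_3-y^2&g_2y&-g_2\\ g_2y&-12g_2x^2-36g_3x-g_2^2&12xy\\ -g_2&12xy&-12x\end{pmatrix}.$$
Using $\wp'^2=P_C(\wp)$, $\wp''=6\wp^2-g_2/2$ and $(\log\sigma)''=-\wp$, one checks entry by entry that
$$v\times v'=\nabla C(v),\qquad v''v^T+v(v'')^T-2v'(v')^T=\tfrac12A_C(v).$$
With Euler's identity this yields, for forms $f,h$ of degree $k$,
\begin{equation}\label{wron}
J(C,f,h)=k(fh'-f'h),\qquad B_C(f)=4\big(ff''-(f')^2\big)
\end{equation}
as functions of $u$.

Now take an orthonormal basis. Then $N(t)=I+tN_1+t^2N_2+O(t^3)$, where $N_1$ is skew-symmetric with entries $L(f_i'f_j-f_if_j')$, and the diagonal entries of $N_2$ are $L(f_if_i''-(f_i')^2)$. By \eqref{wron} and \eqref{xi},
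$$\det N(t)=1+t^2\Big(\tr N_2+\sum_{i<j}(N_1)_{ij}^2\Big)+O(t^3)=1-n^2\xi t^2+O(t^3).$$
On the other hand, $\sigma(nt)^2(\wp(nt)-\xi_0)=1-n^2\xi_0t^2+O(t^4)$. So $\xi_0=\xi$.
\end{proof}

The pairs $(C,L)$ with $L$ a $C$--pure functional form an open subset of a vector bundle over $\cH_3\setminus\{0\}$, and the pairs with smooth $C$ are dense in it. Orthonormal bases can be chosen to vary continuously near any pair. Hence, by Lemma \ref{det}, $\xi(C,L)$ is independent of the basis for every $C$, and it is continuous in $(C,L)$.

The next lemma is a Fej\'er--Riesz factorization in genus one.

\begin{lemma}\label{FR}
Let $C$ be smooth. For $f\in\Theta_n$ and $s\in\RR$, the function $f(u+is)f^*(u-is)$ comes from a real form of degree $2k$ that is nonnegative on $C(\RR)$. Every $F\in\cH_{2k}$ that is strictly positive on $C(\RR)$ arises in this way.
\end{lemma}

\begin{proof}
Put $\varphi(u)=f(u+is)/\sigma(u)^n$. The value of the form at $(\wp(u),\wp'(u),1)$ is $\varphi(u)\overline{\varphi(\bar u)}$. At a real point, $\lambda=\bar u-u\in\Lambda$ is purely imaginary, and hence so is $\eta(\lambda)$. Therefore $\varphi(\bar u)=e^{ins\eta(\lambda)}\varphi(u)$ is a positive multiple of $\varphi(u)$. This proves the first statement.

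Let $F>0$ on $C(\RR)$. Its zeros modulo $\Lambda$ are $n$ conjugate pairs $a_j,\bar a_j$ of non-real points. The sum $\alpha=\sum a_j$ satisfies $\alpha+\bar\alpha\in\Lambda$. So the class of $\re\alpha$ in $\RR/\re\Lambda$ lies in a finite set. This class is independent of the choice of representatives and continuous in $F$. Hence it is constant on the convex set of positive forms. It vanishes for $F=hh^*$, where $h\in\Theta_n$ has no zero on $C(\RR)$.

We may therefore choose the $a_j$ so that $\alpha=-ins$ with $s\in\RR$. Then $f(u)=\prod_j\sigma(u-a_j-is)$ lies in $\Theta_n$, and $f(u+is)f^*(u-is)$ has the same zeros as $F$. The two functions differ by a constant factor, which is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cubic} for smooth $C$]
We first prove (2). If $L$ is $n$--atomic, then $\xi=\wp(r)$ by Lemma \ref{det}, where $r$ is a sum of real points. So $r$ is a real point and $P_C(\xi)=\wp'(r)^2\geq0$.

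Conversely, let $P_C(\xi)\geq0$. Then $\xi=\wp(r)$ for a real point $r$, and $N(t)$ is singular for $t=r/n$. So there is $0\neq f\in\Theta_n$ with $L(f(u+t)h(u-t))=0$ for all $h\in\Theta_n$. By the Riemann--Roch theorem, these products are exactly the elements of $\Theta_{2n}$ that vanish on the zero divisor $Z$ of $f(u+t)$.

The divisor $Z$ is linearly equivalent to the real divisor $Z_0=(n-1)[0]+[-r]$. Thus the pairing
$$H^0(\mathcal O_C(Z_0))\times H^0(\mathcal O_C(2k)(-Z_0))\to\CC,\qquad(\varphi,F)\mapsto L(\varphi F),$$
has a nonzero left kernel. The pairing is real, so this kernel contains a real vector, and we may assume that $Z$ is real.

Dehomogenize by a real linear form that does not vanish on $Z$. Then $L$ factors through a functional $\lambda$ on the $n$--dimensional real coordinate algebra $R$ of $Z$. If $h\in\cH_k$ vanishes on $Z$, then $L(h^2)=0$, so $C$ divides $h$. Hence $\cH_k/C\cH_{k-3}\to R$ is bijective, and $\lambda(b^2)>0$ for all $0\neq b\in R$. It follows that $R$ has no nilpotent elements and no factor $\CC$. So $R\cong\RR^n$, and $L$ is a positive combination of $n$ evaluations.

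Now we prove (1). Let $e_1$ be the smallest real root of $P_C$. By Lemma \ref{FR}, $L$ has a measure if and only if the Hermitian matrix $N(is)$ is positive semidefinite for every $s\in\RR$. If this holds, choose $s$ with $\wp(ins)=e_1$. Since $\sigma(ins)^2<0$, formula \eqref{detN} gives $e_1\leq\xi$.

If $\xi>e_1$, then \eqref{detN} never vanishes for imaginary $t$; when $nt\in\Lambda$, its value is $a\sigma'(nt)^2\neq0$. As $N(0)\succ0$, all the matrices $N(is)$ are positive definite, and $L$ has a measure. The case $\xi=e_1$ is covered by (2).

Finally, suppose $L$ has a measure. Subtract from $L$ the largest multiple of the evaluation at a point of $C(\RR)$ that leaves a functional with a measure on $C(\RR)$. The remainder annihilates a form that is nonnegative and not identically zero on $C(\RR)$. Such a form has at most $n$ real zeros on $C$, so $L$ has a measure with at most $n+1$ atoms.
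\end{proof}

To pass to singular cubics we must be able to move $\xi$ in both directions.

\begin{lemma}\label{open}
Let $L$ be $C$--pure, where $C$ may be singular. Every neighborhood of $L$ contains $C$--pure functionals $L_+$ and $L_-$ with $\xi(C,L_-)<\xi(C,L)<\xi(C,L_+)$.
\end{lemma}

\begin{proof}
Choose $2n$ smooth real points of $C$ whose evaluations form a basis of the functionals vanishing on $C\cH_{2k-3}$, and use the weights as coordinates. Let $a$ be the Gram determinant of a fixed basis of $\cH_k/C\cH_{k-3}$. On the open convex set of $C$--pure functionals, $a\cdot(\xi-\xi(C,L))$ is affine in each coordinate. For smooth $C$ this is Lemma \ref{det}, and for singular $C$ it follows by moving the points to nearby smooth cubics. This function is therefore harmonic. It vanishes at $L$, so it changes sign near $L$ unless $\xi$ is constant.

To see that $\xi$ is not constant, intersect $C$ with $k$ real lines in $n$ distinct smooth real points. Move one of these points along $C$ for a small time $\delta\neq0$, using the flow defined by $v\times v'=\nabla C(v)$. By the Cayley--Bacharach theorem, a form of degree $k$ that vanishes at the other $n-1$ points is, modulo $C$, a multiple of the product of the lines. So the sum of the evaluations at the new $n$ points is $C$--pure. For smooth $C$, Lemma \ref{det} shows that it has
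$$\xi=\wp(\delta)=\delta^{-2}+O(\delta^2),$$
uniformly for bounded $g_2,g_3$. By continuity the same estimate holds for singular $C$. Hence $\xi$ is unbounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cubic} for singular $C$]
Suppose $L$ has an $r$--atomic measure. Choose smooth cubics $C_\nu\to C$ such that every atom is a limit of real points of $C_\nu$. This is automatic for points that are not isolated in $C(\RR)$; an isolated point is turned into a small oval. Moving the atoms gives $C_\nu$--pure functionals $L_\nu\to L$ with $r$--atomic measures. The conditions in (1) and (2) are closed, so they pass from $(C_\nu,L_\nu)$ to $(C,L)$. This proves necessity.

For sufficiency we approximate $(C,L)$ by pairs $(C_\nu,L_\nu)$ with smooth $C_\nu$ that satisfy the relevant condition, and then take a limit of measures. If $P_C(\xi)>0$, any approximation works. If $P_C$ has a real root $e\leq\xi$, take $C_\nu$ and $e_\nu\to e$ from Lemma \ref{types}(1). When $e<\xi$, we have $e_\nu<\xi(C_\nu,L_\nu)$ for large $\nu$ and any $L_\nu\to L$. When $e=\xi$, Lemma \ref{open} and the intermediate value theorem give $L_\nu\to L$ with $\xi(C_\nu,L_\nu)=e_\nu$. These $L_\nu$ are $n$--atomic, and hence so is $L$.
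\end{proof}

Corollary \ref{lines} follows, because $P_C=4t^3$ for the cubics listed there (see the proof of Lemma \ref{types}).

\begin{example}\label{ex1}
Let $k=3$, $C=z^3-z(x^2+y^2)$ and $b>1$. Let $L$ be the average of the evaluations at $(\cos\theta,\sin\theta,1)$, plus $b-1$ times the average of the evaluations at $(\cos\theta,\sin\theta,0)$. Write $w=x+iy$. An orthogonal basis consists of $z^3$ and the real and imaginary parts of $wz^2$, $w(|w|^2-z^2)$, $w^2z$ and $w^3$. After normalizing it, we find
$$\frac14\sum_iL(B_C(f_i))=-93-\frac{108}b,\qquad \frac19\sum_{i<j}L(J(C,f_i,f_j))^2=84+36\Big(\frac3b-1\Big)^2.$$
Hence
$$\xi=-\frac13+\frac{4(b-1)}{b^2}\in\Big(-\frac13,\frac23\Big].$$
By \eqref{Pex} and Theorem \ref{cubic}, a $9$--atomic measure exists only for $b=2$. In that case it consists of a regular hexagon on the circle and three points on the line at infinity. For all other $b$, ten atoms are needed.
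\end{example}

\section{The nonsingular sextic TMP}\label{S4}

Let $\beta$ be a bivariate sequence of degree $6$ with $M_3\succ0$, and let $L$ be the corresponding functional on $\cH_6$. For $p\in\RR^3$ let $m(p)\in\RR^{10}$ be the vector of the cubic monomials evaluated at $p$. For $p\neq0$ define
$$K(p,q)=m(p)^TM_3^{-1}m(q),\qquad C_p=K(p,\cdot)\in\cH_3,\qquad L_p=L-\frac{\ev_p}{K(p,p)}.$$
Then $L(C_pf)=f(p)$ for all $f\in\cH_3$. By the Cauchy--Schwarz inequality, the moment matrix of $L-s\ev_p$ is positive definite for $s<1/K(p,p)$ and is not positive semidefinite for $s>1/K(p,p)$. The functional $L_p$ is $C_p$--pure. Note that $C_p(p)=K(p,p)>0$, so $p$ does not lie on $C_p$. Put
$$\xi(p)=\xi(C_p,L_p),\qquad \Delta(p)=4\xi(p)^3-g_2(C_p)\xi(p)-g_3(C_p).$$
Lemma \ref{poly} below shows that $\xi(p)$ is a form of degree $6$, so that $\Delta$ is a form of degree $18$. Let $o=(0,0,1)$ and
$$\mathcal A=\{p\in\PP\colon\Delta(p)\geq0\}.$$

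\begin{theorem}\label{main}
Let $\beta$ be a bivariate sequence of degree $6$ with $M_3\succ0$. The following statements are equivalent:
\begin{enumerate}
\item $L$ has a measure on $\PP$.
\item $L$ has a measure on $\PP$ with at most $11$ atoms.
\item At least one of the following holds:
\begin{enumerate}
\item $\Delta$ is not negative definite, that is, $\mathcal A\neq\emptyset$;
\item $g_2(C_o)^3\geq27g_3(C_o)^2$ and $\xi(o)>-\sqrt{g_2(C_o)/12}$.
\end{enumerate}
\end{enumerate}
The set $\mathcal A$ consists exactly of the atoms of the $10$--atomic measures for $L$. If {\rm(a)} fails and {\rm(b)} holds, then every $p\in\PP$ is an atom, with density $1/K(p,p)$, of an $11$--atomic measure.

Moreover, $\beta$ has an $\RR^2$--representing measure if and only if {\rm(3)} holds and the following exceptional situation does not occur: $\mathcal A$ consists of exactly ten points, at least one of them lies on $z=0$, and a nonzero nonnegative sextic vanishes on $\mathcal A$.
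\end{theorem}

Unless $-\Delta$ is nonnegative and has a real zero, the criterion takes the following simple form.

\begin{corollary}\label{cor}
Let $M_3\succ0$. If $\Delta$ takes a positive value, then $\beta$ has an $\RR^2$--representing measure. If $\Delta$ is negative definite, then $\beta$ has an $\RR^2$--representing measure if and only if condition {\rm(b)} holds.
\end{corollary}

\begin{remark}
\begin{enumerate}
\item All quantities in Theorem \ref{main} are obtained from $\beta$ by inverting $M_3$ and applying \eqref{inv} and \eqref{xip} below. Condition (b) is then a numerical check. Condition (a) is the sign test for one given form, and it can be decided from the critical values of $\Delta$ on the unit sphere. We do not eliminate the point $p$ from it. Together with \cite{KZ}, the theorem settles the bivariate sextic TMP.
\item Removing a point mass to lower the rank of the moment matrix is a classical device; see \cite{Rez92}, and \cite{CY16} for the quartic TMP. That $11$ atoms always suffice is also known \cite{Rez92,Kun14}. In the quartic case the remainder again has a measure, by Hilbert's theorem. For sextics it may not, and the new point is Proposition \ref{key}.
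\item The $2$--torsion property of the zeros of a nonnegative sextic, which appears in Claim 2 below, goes back to Hilbert's construction and is studied in \cite{KS18}. Over $\CC$, the two nine-term power sum decompositions of a general sextic of rank nine, and the locus where they coincide, are studied in \cite{CO}. We do not use these results.
\item The proof of Theorem \ref{cubic}(2) is constructive. If $\Delta(p)\geq0$ and $C_p$ is smooth, then the other nine atoms are obtained from a kernel vector of the $9\times9$ matrix $N(t)$.
\end{enumerate}
\end{remark}

We first give a closed formula for $\xi(p)$. Fix $f_0,\ldots,f_9\in\cH_3$ with $L(f_if_j)=\delta_{ij}$, so that $K(p,q)=\sum_if_i(p)f_i(q)$. Write $J_{ijl}=J(f_i,f_j,f_l)$. Let $\nabla_0$ and $\nabla_0^2$ denote the gradient and the Hessian matrix with respect to $x,y$ only.

\begin{lemma}\label{poly}
The function $\xi(p)$ is a form of degree $6$. For $p=(x,y,1)$,
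\begin{equation}\label{xip}
\begin{split}
-81\,\xi(p)={}&\frac14\sum_iL\big(B_{C_p}(f_i)\big)+\frac19\sum_{i<j}L\big(J(C_p,f_i,f_j)\big)^2-\frac29\sum_{i<j<l}L(J_{ijl})J_{ijl}(p)\\
&+\det\Big(\sum_i\big(\nabla_0f_i(\nabla_0f_i)^T-\tfrac32f_i\nabla_0^2f_i\big)(p)\Big).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
The right side does not depend on the orthonormal basis. After a translation we may assume $p=o$. Put $\kappa=K(p,p)$ and choose $f_0=C_p/\sqrt\kappa$. Then $f_1,\ldots,f_9$ vanish at $p$ and are orthonormal for $L_p$. The index $0$ may be included in the sums in \eqref{xi}, since $B_C(C)$ is divisible by $C$ and $J(C,C,f)=0$. Also $J_{ijl}(p)=0$ for $i,j,l\geq1$, since the three gradients are orthogonal to $p$.

Let $G=\sum_i\nabla f_i(p)\nabla f_i(p)^T$ and $S=\nabla^2C_p(p)=\sum_if_i(p)\nabla^2f_i(p)$. By the Cauchy--Binet formula, $\sum_{i<j}J(C_p,f_i,f_j)(p)^2=\kappa\det G$. Substituting $L_p=L-\ev_p/\kappa$ in \eqref{xi} gives the first line of \eqref{xip} plus
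\begin{equation}\label{pole}
\frac1\kappa\Big(\frac19\det G-\frac14\tr\big(\adj(S)G\big)+\frac34\det S\Big).
\end{equation}
By Euler's identity there are $2\times2$ matrices $G_0$, $S_0$ and a vector $c\in\RR^2$ with
$$G=\begin{pmatrix}G_0&3c\\3c^T&9\kappa\end{pmatrix},\qquad S=\begin{pmatrix}S_0&2c\\2c^T&6\kappa\end{pmatrix}.$$
Therefore
$$\det(S+\varepsilon G)=(6+9\varepsilon)\kappa\det(S_0+\varepsilon G_0)-(2+3\varepsilon)^2c^T\adj(S_0+\varepsilon G_0)\,c.$$
The three quantities in \eqref{pole} are the coefficients of $\varepsilon^3$, $\varepsilon$ and $1$ in this polynomial. The terms containing $c$ cancel, and \eqref{pole} equals $\det(G_0-\frac32S_0)$. This proves \eqref{xip}.

The function $\xi(p)$ is continuous and homogeneous of degree $6$ on $\RR^3\setminus\{0\}$, and it is a polynomial on $z=1$. So it is a form.
\end{proof}

\begin{lemma}\label{ten}
A point $p\in\PP$ is an atom of a $10$--atomic measure for $L$ if and only if $\Delta(p)\geq0$.
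\end{lemma}

\begin{proof}
Let $L=\sum_{j=1}^{10}\rho_j\ev_{p_j}$. Since $M_3$ is invertible, there are Lagrange cubics for the points $p_j$. They are orthogonal for $L$, which gives $\rho_j=1/K(p_j,p_j)$. Thus $p$ is an atom of a $10$--atomic measure if and only if $L_p$ has a $9$--atomic measure. Now apply Theorem \ref{cubic}(2).
\end{proof}

\begin{proposition}\label{key}
Let $L\in\cQ_6$, let $M_3\succ0$ and let $\Delta$ be negative definite. Then $L_p\in\cQ_6$ for every $p\in\PP$.
\end{proposition}

\begin{proof}
The set $V=\{p\in\PP\colon L_p\in\cQ_6\}$ is closed. Suppose that $V\neq\PP$. We will construct a nowhere vanishing continuous section of $T^{\otimes40}$, where $T$ is the tangent bundle of the unit sphere $S^2$, regarded as a complex line bundle. This is impossible, because $T^{\otimes40}$ has Euler number $80$. We represent points of $\PP$ by unit vectors and use the same notation for subsets of $\PP$ and their preimages in $S^2$.

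\smallskip
\emph{The section outside $V$.}
By Lemma \ref{ten}, $L$ has no $10$--atomic measure. By Lemma \ref{boundary}, it is therefore an interior point of $\cQ_6$. Hence
$$\rho(p)=\max\{s\colon L-s\ev_p\in\cQ_6\}$$
is continuous in $p$. We have $\rho(p)\leq1/K(p,p)$, with equality exactly on $V$.

For $p\notin V$, the functional $L-\rho(p)\ev_p$ lies on the boundary of $\cQ_6$ and has a positive definite moment matrix. By Lemma \ref{boundary} it has a unique measure $\mu_p$, with ten atoms $x_1(p),\ldots,x_{10}(p)$. By uniqueness, the set of atoms depends continuously on $p$. By the maximality of $\rho(p)$, none of the atoms equals $p$.

Choose a unit vector $\mathbf e\in T_p$. For $x\in\PP\setminus\{p\}$, let $\theta(x)\in\RR/\pi\ZZ$ be the angle at $p$ from $\mathbf e$ to the line through $p$ and $x$. Then
$$\psi(p)=\exp\Big(4i\sum_{j=1}^{10}\theta(x_j(p))\Big)\,\mathbf e^{\otimes40}$$
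does not depend on $\mathbf e$, and it is a continuous unit section of $T^{\otimes40}$ outside $V$. If $V=\emptyset$, we are done. So assume $V\neq\emptyset$. Since $\PP$ is connected, $\partial V\neq\emptyset$.

\smallskip
\emph{The cubics over $V$.}
Let $p\in V$. By Theorem \ref{cubic}, $P_{C_p}$ has a real root that is at most $\xi(p)$, while $P_{C_p}(\xi(p))<0$. So its roots are real and satisfy
\begin{equation}\label{roots}
e_1\leq e_2<\xi(p)<e_3.
\end{equation}
By Lemma \ref{types}, $C_p$ is of type (I), (II) or (III). In each case $C_p(\RR)$ is the disjoint union of a pseudoline $\Gamma_p$, consisting of smooth points, and a set $O_p$ that is either an oval or a single point. Both sets vary continuously with $p\in V$. Since $\Delta(p)<0$, every measure for $L_p$ has at least ten atoms.

\medskip
\noindent\textbf{Claim 1.} For $p\in\partial V$ the cubic $C_p$ is of type (II). For every $p\in V$ the cubic $C_p$ is irreducible, and $p$ does not lie inside $O_p$.

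\smallskip
\noindent\textit{Proof of Claim 1.}
Every cubic near one of type (I) or (III) is again of one of these two types, so its Weierstrass polynomial has only real roots. Hence, if $C_p$ is of type (I) or (III), then \eqref{roots} persists near $p$. By Theorem \ref{cubic}, $p$ is then an interior point of $V$. This proves the first statement.

Consequently, a subset of $V$ that is open and closed in $V$ and contains no point of type (II) is open and closed in $\PP$. Such a subset is empty. This applies to the set of $p\in V$ that lie inside $O_p$, because $p\notin C_p$.

Let $V_1$ be the set of $p\in V$ for which $L_p$ has a measure with at most one atom on $O_p$. It is closed, and it contains all points of type (II). It contains no point of type (III), since a measure on a line and one further point has a moment matrix of rank at most $5$. It remains to show that $V_1$ is open in $V$. Then $V\setminus V_1$ is empty, and all the cubics over $V$ are irreducible.

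Let $p\in V_1$ and take such a measure. It has either one atom on $O_p$ and at least nine on $\Gamma_p$, or at least ten atoms on $\Gamma_p$. Consider a sextic that vanishes at all the atoms, and to second order along $\Gamma_p$ at those on $\Gamma_p$. It meets the irreducible cubic $C_p$ at least $19$ times, so it is divisible by $C_p$. Therefore, varying the densities and moving the atoms along $\Gamma_p$ gives a submersion into the space of functionals vanishing on $C_p\cH_3$.

For $p'\in V$ near $p$, move the atom on $O_p$, if there is one, to a nearby point of $O_{p'}$. The implicit function theorem then gives a measure of the same kind for $L_{p'}$. Hence $p'\in V_1$.\hfill$\blacksquare$

\medskip
For $p$ in a neighborhood $W$ of $V$, the cubic $C_p$ is irreducible, and its pseudoline $\Gamma_p$ consists of smooth points. The chord and tangent law, with any of the three real flexes as the origin, makes $\Gamma_p$ a circle group. Since $p\notin\Gamma_p$, the map $\theta\colon\Gamma_p\to\RR/\pi\ZZ$ has degree $\pm1$. Let $\tau\colon\Gamma_p\to\RR/\pi\ZZ$ be the group isomorphism homotopic to $\theta$. We can write uniquely
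\begin{equation}\label{split}
\theta(x)=\tau(x)+\gamma+\zeta(x)\pmod\pi\qquad(x\in\Gamma_p),
\end{equation}
where $\gamma\in\RR/\pi\ZZ$ is a constant and $\zeta\colon\Gamma_p\to\RR$ is continuous with mean zero for $d\tau$. Changing the flex changes $\tau$ and $\gamma$ by multiples of $\pi/3$ and leaves $\zeta$ unchanged. So $e^{36i\gamma}\mathbf e^{\otimes36}$ is a well-defined continuous section of $T^{\otimes 36}$ over $W$.

An oval of a cubic is convex. So, by Claim 1, for $p\in V$ the lines through $p$ that meet $O_p$ form a proper closed arc in $\RR/\pi\ZZ$, possibly a single point. Let $\theta_O$ be its midpoint. Extend this direction field continuously from $V$ to $W$, shrinking $W$ if necessary. Then
$$\psi_0(p)=\exp(4i\theta_O+36i\gamma)\,\mathbf e^{\otimes40}$$
is a continuous unit section of $T^{\otimes40}$ over $W$. We now compare it with $\psi$ near $\partial V$.

\medskip
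\noindent\textbf{Claim 2.} Let $p_\nu\notin V$ converge to $p\in\partial V$, and let $\mu_{p_\nu}$ converge to $\mu$. Then $\mu$ has ten atoms. One of them is the point $O_p$. The other nine form a set $Z\subset\Gamma_p$ with $2\sum_{x\in Z}\tau(x)=0$.

\smallskip
\noindent\textit{Proof of Claim 2.}
Since $\rho$ is continuous, $\mu$ is a measure for $L_p$ with at most ten atoms, and hence with exactly ten. If all of them were on $\Gamma_p$, the submersion argument from Claim 1 would give measures for $L_{p'}$ for all $p'$ near $p$. This contradicts $p\in\partial V$. So one atom is $O_p$.

Let $Z_\nu$ be the set of the nine atoms of $\mu_{p_\nu}$ that converge to $Z$. The square of a cubic through $Z_\nu$ is singular on $Z_\nu$. By Lemma \ref{boundary}, so is a nonnegative sextic that is not a sum of squares. These two sextics are linearly independent. By semicontinuity, the sextics that are singular on $Z$ form a space of dimension at least two.

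Suppose $2\sum_{x\in Z}\tau(x)\neq0$. Then no sextic cuts out the divisor $2Z$ on $C_p$, and no cubic cuts out $Z$. So a sextic that is singular on $Z$ has the form $C_ph$. Since $C_p$ is smooth on $Z$, the cubic $h$ vanishes on $Z$, and it must be a multiple of $C_p$. The space in question is thus spanned by $C_p^2$, a contradiction.\hfill$\blacksquare$

\medskip
By Claim 2 and compactness, we may shrink $W$ so that the following holds for $p\in W\setminus V$. Nine atoms of $\mu_p$, say $x_1,\ldots,x_9$, are close to $\Gamma_p$, and the tenth stays away from $\Gamma_p$. Let $y_j\in\Gamma_p$ be the point nearest to $x_j$. The angles
$$\theta(x_j)-\theta(y_j)\quad(j\leq9),\qquad\theta(x_{10})-\theta_O,\qquad2\sum_{j=1}^9\tau(y_j)$$
tend to $0$ modulo $\pi$ as $p$ approaches $V$. By \eqref{split},
$$\psi(p)=\epsilon(p)\exp\Big(4i\sum_{j=1}^9\zeta(y_j)\Big)\psi_0(p),$$
where $\epsilon$ is continuous, has modulus one, and tends to $1$ as $p$ approaches $V$. After shrinking $W$ once more, we get $\psi=e^{i\phi}\psi_0$ on $W\setminus V$ with a continuous \emph{real-valued} function $\phi$.

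Let $\chi$ be a continuous function that equals $0$ near $V$ and $1$ outside a compact subset of $W$. The sections $e^{i\chi\phi}\psi_0$ on $W$ and $\psi$ outside $W$ fit together to a continuous unit section of $T^{\otimes40}$ on all of $S^2$. This is the desired contradiction.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
The implication $(2)\Rightarrow(1)$ is trivial, and the description of $\mathcal A$ is Lemma \ref{ten}. Recall that if a polynomial $4t^3-g_2t-g_3$ has only real roots $e_1\leq e_2\leq e_3$, then $g_2^3\geq27g_3^2$ and $e_1\leq-\sqrt{g_2/12}\leq e_2$. Conversely, $g_2^3\geq27g_3^2$ implies that all roots are real.

We prove $(3)\Rightarrow(2)$. If (a) holds, $L$ has a $10$--atomic measure by Lemma \ref{ten}. If (b) holds, $P_{C_o}$ has a real root below $\xi(o)$. By Theorem \ref{cubic}, $L_o$ then has a measure with at most ten atoms, and so $L$ has one with at most eleven.

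We prove $(1)\Rightarrow(3)$. Assume that (a) fails. By Proposition \ref{key}, $L_p\in\cQ_6$ for every $p$. In particular \eqref{roots} holds at $p=o$, and this gives (b). By Theorem \ref{cubic}, each $L_p$ has a $10$--atomic measure, which is supported on $C_p$. Since $p\notin C_p$, adding the atom $p$ with density $1/K(p,p)$ gives the asserted $11$--atomic measure for $L$.

It remains to treat $\RR^2$, and we may assume $L\in\cQ_6$. If $L$ is an interior point, then $\beta$ has an $\RR^2$--representing measure by Subsection \ref{homog}. If $L$ is a boundary point, then by Lemmas \ref{boundary} and \ref{ten} it has a unique measure, and the set of atoms of that measure is $\mathcal A$. This set consists of the ten zeros of a nonnegative sextic. So if $\beta$ has no $\RR^2$--representing measure, we are in the exceptional situation.

Conversely, in the exceptional situation $\mathcal A$ is the set of atoms of a $10$--atomic measure for $L$. Hence $L$ annihilates a nonzero nonnegative sextic and lies on the boundary of $\cQ_6$. By Lemma \ref{boundary} this measure is the only one, and it has an atom at infinity.
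\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The set $\mathcal A$ is infinite in the first case and empty in the second. So the exceptional situation does not occur.
\end{proof}

The last example shows that condition (b) cannot be dropped.

\begin{example}
Let $L$ be a rotation-invariant functional with $M_3\succ0$, for rotations about the $z$--axis, and put $a_j=L\big((x^2+y^2)^jz^{6-2j}\big)$ for $j=0,\ldots,3$. After rescaling $L$ and $z$ we may assume $a_1=a_2=1$. Then $C_o$ is a multiple of $z^3-z(x^2+y^2)$, and $L_o$ is the functional of Example \ref{ex1} with $b=a_3$. In terms of the original moments, $b=a_1a_3/a_2^2$.

Now let $L$ be integration over the unit sphere. Up to a common factor,
$$(a_1,a_2,a_3)=\big(\tfrac2{35},\tfrac8{105},\tfrac{16}{35}\big),$$
so $b=\frac92$ and $\xi=\frac{29}{81}$ in the normalization of Example \ref{ex1}. This value lies strictly between the roots $-\frac13$ and $\frac23$ in \eqref{Pex}. Hence (b) holds and $\Delta(o)<0$. Since $L$ is invariant under the full orthogonal group, $\Delta$ is negative definite, and (a) fails.

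The minimal number of atoms is therefore $11$, and one atom can be prescribed arbitrarily. This recovers the known fact that $(x^2+y^2+z^2)^3$ is a sum of eleven, but not of ten, sixth powers of real linear forms \cite{Rez92}.
\end{example}

\end{document}
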